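\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dca}{\mathcal D}
\newcommand{\Cca}{\mathcal C}
\newcommand{\Fca}{\mathcal F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Herm}{Herm}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\begin{document}
\title[Cross ratios and Bell inequalities]{Cross Ratios, Bell Inequalities and Maximal Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

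\begin{abstract}
The functorial cross ratio of Hartnick and Strubel assigns comparable length functions to all maximal representations of a closed surface group with target of tube type. We show that no algorithm decides whether a given linear inequality between these lengths holds for all maximal representations. The proof combines the theorem $\mathrm{MIP}^*=\mathrm{RE}$ with a transfer theorem which turns Bell inequalities into length inequalities. The transfer theorem also yields a converse to functoriality: length inequalities detect exactly which irreducible tube type domains embed tightly into which. Finally, we construct a maximal representation over a $\mathrm{II}_1$ factor whose cross ratio is not a limit of cross ratios of maximal representations of finite rank.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study three questions about the set of cross ratios of maximal representations of a closed surface group:
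\begin{itemize}
\item[(i)] how this set depends on the target group;
\item[(ii)] whether the closure of its union over all targets has an explicit description;
\item[(iii)] whether this closure contains the cross ratios arising from infinite-dimensional targets.
\end{itemize}
Throughout, $\Sigma$ is a fixed closed oriented surface of genus at least two and $\Gamma=\pi_1(\Sigma)$. Let $\Dca$ be a bounded symmetric domain of tube type and $\Aut(\Dca)$ its group of biholomorphisms. Extending work of Labourie \cite{Lab08}, Hartnick and Strubel \cite{HS} associate with every maximal representation $\rho:\Gamma\to\Aut(\Dca)$ a cross ratio $b_\rho$ on the circle. We call its periods
\[
\ell_\rho(\gamma):=\log b_\rho(\gamma^-,x,\gamma^+,\gamma x)
\]
the \emph{lengths} of $\rho$, and extend $\ell_\rho$ additively to \emph{multicurves}, that is, finite formal sums of closed curves which need not be simple or disjoint. For the target $\Sp(2n,\R)$ one has $\ell_\rho(\gamma)=\frac2n\sum\log|\lambda|$, summed over the eigenvalues $\lambda$ of $\rho(\gamma)$ outside the unit circle. For $n=1$ this is hyperbolic length. The normalization of \cite{HS} is unchanged by tight embeddings of irreducible domains, which makes it meaningful to compare different targets.

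For (i), let $\Cca(\Dca)\subset\R^\Gamma$ be the pointwise closure of the set of length functions of maximal representations $\Gamma\to\Aut(\Dca^d)$, $d\ge1$. This set is convex by the product formula of \cite{HS}, so it is determined by the linear inequalities, with constant term, which hold on it. For the disc it contains the averaged length functions of all hyperbolic structures on all finite covers of $\Sigma$. Functoriality produces inclusions between these sets, and there are no others:

\begin{theorem}\label{ThmTargets}
Let $\Dca$ be an irreducible bounded symmetric domain of tube type.
\begin{itemize}
\item[(a)] If $\Dca'$ is another such domain, then $\Cca(\Dca)\subset\Cca(\Dca')$ if and only if there is a tight, holomorphic, totally geodesic embedding $\Dca\to\Dca'$.
\item[(b)] If $\Dca$ is the exceptional domain of $E_{7(-25)}$, then some linear inequality fails on $\Cca(\Dca)$ and holds on $\Cca(\Dca')$ for every product $\Dca'$ of classical tube type domains.
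\end{itemize}
In genus at least three, each of these non-inclusions is witnessed by a maximal representation into the connected simple group $\Aut(\Dca)^0$.
\end{theorem}
(The proof is in Subsection \ref{SubsecTargets}.)\\

For example, the sets belonging to the groups $\Sp(2n,\R)$ are ordered by divisibility of $n$. Several inequalities of hyperbolic geometry have counterparts for maximal representations, such as the collar lemma of Burger and Pozzetti \cite{BP} and the Basmajian-type inequalities of Fanoni and Pozzetti \cite{FP}. By contrast, in every genus there is an inequality which holds for all hyperbolic structures on all finite covers and fails in $\Sp(4,\R)$ (Proposition \ref{PropBell}).\\

Question (ii) has two classical models. Bonahon \cite{Bon} characterized the cross ratios of hyperbolic structures by one functional equation, and Labourie \cite{Lab07} characterized those of Hitchin representations into $\PSL(n,\R)$ by determinantal conditions. For maximal representations one necessary condition, valid in all ranks, is that $\log b_\rho$ defines a geodesic current \cite{MZ,BIPP}. Our main result shows that no list of linear conditions can be both complete and effective.

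\begin{theorem}\label{ThmMain}
There is an algorithm which computes from a Turing machine $\mathsf T$ two multicurves $\alpha,\beta$ on $\Sigma$ and an integer $N$ with the following properties.
\begin{itemize}
\item[(a)] If $\mathsf T$ does not halt, then $\ell_\rho(\alpha)-\ell_\rho(\beta)\ge N$ for every tube type domain $\Dca$ and every maximal $\rho:\Gamma\to\Aut(\Dca)$.
\item[(b)] If $\mathsf T$ halts, then $\ell_\rho(\alpha)-\ell_\rho(\beta)<N-1$ for some $n$ and some maximal $\rho:\Gamma\to\Sp(2n,\R)$.
\end{itemize}
\end{theorem}
(The proof is in Subsection \ref{SubsecProofs}.)\\

Since the non-halting machines are not recursively enumerable, we obtain:

\begin{corollary}
The inequalities $\ell_\rho(\alpha)\ge\ell_\rho(\beta)+N$ which hold for all maximal representations of $\Gamma$ with target of tube type are not recursively enumerable. In particular, their validity is undecidable. The same holds if only the targets $\Sp(2n,\R)$, $n\ge1$, are admitted.
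\end{corollary}

For fixed $n$ the functions $\exp(n\ell_\rho(\gamma)/2)$ are semialgebraic in $\rho$, so the best constant in such an inequality can be computed by quantifier elimination. Theorem \ref{ThmMain} says that the best constant valid for all $n$ cannot even be approximated.\\

Limits of higher Teichm\"uller spaces in large rank are discussed in \cite{Lab07,Wie}. Maximal representations of infinite dimension and finite rank are studied in \cite{DLP}, and symplectic groups over involutive algebras in \cite{ABRRW}. The cross ratio of \cite{HS} is built from the normalized determinant $|\det|^{1/r}$, where $r$ is the rank. It therefore extends to the symplectic group over a $\mathrm{II}_1$ factor by means of the Fuglede--Kadison determinant. In that setting we call a representation maximal if it has a continuous monotone limit curve. The answer to (iii) is negative:

\begin{theorem}\label{ThmFactor}
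There is a maximal representation $\rho$ of $\Gamma$ into the symplectic group over a $\mathrm{II}_1$ factor which violates a linear length inequality valid on all the sets $\Cca(\Dca)$. In particular, $b_\rho$ is not a pointwise limit of cross ratios of finite-dimensional maximal representations.
\end{theorem}
(This is also proved in Subsection \ref{SubsecProofs}.)\\

All three theorems come from one observation. A limit curve is an increasing curve in a Jordan algebra. Its normalized increments over a subdivided interval are positive elements with sum one, that is, a quantum measurement. For two short intervals far from each other, the logarithms of cross ratios are approximately proportional to the correlations between two such measurements. Theorem \ref{Transfer} uses this to express any Bell functional through the lengths of finitely many closed curves, with an error independent of the rank. For Theorems \ref{ThmMain} and \ref{ThmFactor} we combine it with the theorem of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}, which we quote. Theorem \ref{ThmTargets} does not depend on that result. An earlier undecidability theorem of similar shape, for inequalities between graph densities, is due to Hatami and Norin \cite{HN}.\\

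The article is organized as follows. Section \ref{SecPrelim} fixes notation and expresses cross ratios through lengths. Section \ref{SecModels} introduces the representations which realize prescribed measurements; their limit curves are constructed in Appendix \ref{AppCurve}. Section \ref{SecTransfer} proves the transfer theorem, and Sections \ref{SecTargets} and \ref{SecGames} contain the applications.

\section{Preliminaries on cross ratios}\label{SecPrelim}

We first collect the facts about Jordan algebras which we need, with \cite{FK} as reference. We then write the cross ratio in tube coordinates and relate it to lengths.

\subsection{Jordan algebras and Shilov boundaries}
The letter $V$ denotes an algebra of one of two kinds. In the \emph{Euclidean case} it is a Euclidean Jordan algebra of rank $r$, and $\tau=\frac1r\operatorname{tr}$. In the \emph{operator case} it is the self-adjoint part $M_{sa}$ of a von Neumann algebra $M$ with a faithful normal tracial state $\tau$, and $x\circ y=\frac12(xy+yx)$. By $\Aut(V)$ we mean all automorphisms in the first case and the conjugations by unitaries in the second.

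We write $e$ for the unit, $\|x\|$ for the spectral norm, $\|x\|_2=\tau(x^2)^{1/2}$, and $P(x)y=2x\circ(x\circ y)-x^2\circ y$. The cone of positive invertible elements is $\Omega$, and $x<y$ means $y-x\in\Omega$. For invertible $x$ put $\lambda(x):=\tau(\log|x|)$. The following standard facts hold in both cases.
\begin{itemize}
\item[(J1)] $\|x\circ y\|_2\le\|x\|\,\|y\|_2$. If $x,y\ge0$ then $\tau(x\circ y)\ge0$, with equality only if $x\circ y=0$.
\item[(J2)] For $x\in\Omega$ the operator $P(x)$ preserves $\Omega$, has inverse $P(x^{-1})$, and is self-adjoint for the trace form. If $0<se\le x\le te$, its spectrum lies in $[s^2,t^2]$.
\item[(J3)] Inversion reverses the order on $\Omega$. On $\Omega$ we have $D\lambda(x)y=\tau(x^{-1}\circ y)$ and $D^2\lambda(x)(y,z)=-\tau(y\circ P(x)^{-1}z)$. Hence $\lambda$ is increasing and concave there.
\end{itemize}

In the Euclidean case let $G_V$ be the full group of biholomorphisms of the tube $V+i\Omega$, and $\check S$ the Shilov boundary of its bounded realization. In the operator case let $G_V$ be the symplectic group over $M$, that is, the group of matrices in $\mathrm{GL}_2(M)$ preserving the form $\omega(v,w)=v_1^*w_2-v_2^*w_1$, taken modulo its center. Then $\check S$ is the orbit of the submodule $\infty=(1,0)M$, and $x\in V$ is identified with $(x,1)M$.

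In both cases $V$ is the set of points of $\check S$ transverse to a point $\infty$. The group $G_V$ contains the translations of $V$, the maps $P(x)$ for $x\in\Omega$, and $\Aut(V)$. It also contains $\PSL(2,\R)$, which acts by functional calculus and commutes with $\Aut(V)$. The stabilizer of the pair $(0,\infty)$ acts linearly on $V$ and preserves $\Omega$. A triple is \emph{maximal} if it lies in the orbit of $(0,e,\infty)$. Thus $(x,y,\infty)$ is maximal if and only if $x<y$, and $(x,y,z)$ is maximal whenever $x<y<z$.

\subsection{Maximal representations and boxes}
We realize $\Gamma$ as a cocompact subgroup of $\PSL(2,\R)$ with algebraic entries, acting on $S^1=\R\cup\{\infty\}$. A representation $\rho:\Gamma\to G_V$ is \emph{maximal} if it has a \emph{limit curve}: a continuous equivariant map $\phi:S^1\to\check S$ sending positive triples to maximal triples. In the Euclidean case this is equivalent to maximality of the Toledo invariant, and $\phi$ is unique; see \cite{BIW} and \cite[Section 7]{HS}, applied to $\rho^{-1}(G_V^0)$. In the operator case we regard $\phi$ as part of the data.

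After conjugation $\phi(\infty)=\infty$, so that $\phi:\R\to V$ is strictly increasing. For $x\ne y$ put
\[
\langle x,y\rangle:=\lambda(\phi(x)-\phi(y)),\qquad \langle x,\infty\rangle=\langle\infty,x\rangle:=0.
\]
Then, for distinct points,
\begin{equation}\label{CR}
\log|b_\rho(x,y,z,t)|=\langle x,t\rangle+\langle z,y\rangle-\langle z,t\rangle-\langle x,y\rangle,
\end{equation}
and $b_\rho$ has the sign of the classical cross ratio. In the Euclidean case this is the cross ratio of \cite{HS}: both expressions are $G_V$-invariant, and they agree on the boundary of a maximal polydisc, into which the four points can be moved. In the operator case we take \eqref{CR} as the definition. It is $G_V$-invariant because it is an alternating sum of terms $\tau(\log|\omega(v,w)|)$ and the Fuglede--Kadison determinant is multiplicative.

A \emph{box} is a product of arcs $Q=[x_1,x_2]\times[x_3,x_4]$ whose \emph{corners} $x_1,\dots,x_4$ are distinct and in positive cyclic order. Its \emph{mass} is
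\begin{equation}\label{Mass}
\mu_\rho(Q):=\langle x_1,x_3\rangle+\langle x_2,x_4\rangle-\langle x_2,x_3\rangle-\langle x_1,x_4\rangle .
\end{equation}
Mass is additive under subdivision of either arc. It is positive, as one sees from (J3) after moving $\phi(x_4)$ to $\infty$. Hence $Q\subset Q'$ implies $\mu_\rho(Q)\le\mu_\rho(Q')$.

\subsection{Boxes and lengths}
Call a box \emph{periodic} if it has the form $[\gamma^-,\delta^-]\times[(\delta\gamma)^+,(\gamma\delta)^+]$ with $\gamma,\delta,\gamma\delta\in\Gamma\setminus\{1\}$. The next lemma is an exact form of a limit formula of Otal \cite{Otal}.

\begin{lemma}\label{Periodic}
Periodic boxes are dense among all boxes. For a periodic box $Q$ as above and every maximal $\rho$,
\[
2\mu_\rho(Q)=\ell_\rho(\gamma\delta)-\ell_\rho(\gamma)-\ell_\rho(\delta).
\]
\end{lemma}
\begin{proof}
The pairs $(\gamma^-,\gamma^+)$ are dense in $S^1\times S^1$. If the four points $\gamma^\pm,\delta^\pm$ are distinct, then $(\gamma^n\delta^n)^+\to\gamma^+$ and $(\delta^n\gamma^n)^+\to\delta^+$. This gives density.

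By invariance of \eqref{CR}, all four-term sums of the symmetric function $\langle\gamma x,\gamma y\rangle-\langle x,y\rangle$ vanish. So there is a unique function $j$ with
\[
\langle\gamma x,\gamma y\rangle=\langle x,y\rangle-\tfrac12j(\gamma,x)-\tfrac12j(\gamma,y),
\]
and uniqueness gives $j(\gamma\delta,x)=j(\gamma,\delta x)+j(\delta,x)$. Taking $(x,y)=(\gamma^+,\gamma^-)$ shows $j(\gamma,\gamma^-)=-j(\gamma,\gamma^+)$, and then \eqref{CR} gives $\ell_\rho(\gamma)=j(\gamma,\gamma^+)$. Taking $y=\gamma^-$ yields
\[
j(\gamma,x)=\ell_\rho(\gamma)+2\langle x,\gamma^-\rangle-2\langle\gamma x,\gamma^-\rangle.
\]
Put $x_4=(\gamma\delta)^+$ and $x_3=\delta x_4=(\delta\gamma)^+$, so that $\gamma x_3=x_4$. Inserting the last formula into $\ell_\rho(\gamma\delta)=j(\gamma,x_3)+j(\delta,x_4)$ proves the lemma.
\end{proof}

\section{Construction of model representations}\label{SecModels}

We now bend a twisted diagonal representation, in the sense of \cite{GW}, along a separating curve. The bending is by a different power of the Dehn twist on each of finitely many orthogonal idempotents.

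Cut $\Sigma$ along a simple closed geodesic into a one-holed torus $\Sigma_1$ and its complement $\Sigma_0$. Write $\Gamma=\Gamma_0*_{\langle c\rangle}\Gamma_1$, and let $\Lambda_0,\Lambda_1\subset S^1$ be the limit sets of the factors. We choose the coordinate so that $\infty$ is fixed by a non-peripheral element of $\Gamma_0$. Replacing $c$ by its inverse if necessary, $J:=[c^-,c^+]$ is a compact interval of $\R$ containing $\Lambda_1$. Its $\Gamma_0$-translates are the closures of the components of $S^1\setminus\Lambda_0$. The quotient of $\Gamma$ by the normal closure of $\Gamma_1$ maps onto $\Z$. In genus at least three it maps onto a free group of rank two.

\begin{definition}
A \emph{measurement} in $V$ with $k$ outcomes is a tuple $(E^1,\dots,E^k)$ of elements $E^a\ge0$ with sum $e$. It is \emph{projective} if the $E^a$ are pairwise orthogonal idempotents, possibly zero. A \emph{model datum} $(V,u,p)$ consists of an algebra $V$, a homomorphism $u:\Gamma\to\Aut(V)$ trivial on $\Gamma_1$, and a projective measurement $p$ in $V$.
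\end{definition}

Fix a model datum and integers $n_1,\dots,n_k$. Choose $s\in\PSL(2,\R)$ such that $scs^{-1}$ is multiplication by some $\zeta>1$, and put
\[
T:=s^{-1}\,P\Big(\sum_a\zeta^{n_a/2}p^a\Big)\,s\in G_V .
\]
Then $T$ commutes with $c$, and $T(xe)=\sum_a(c^{n_a}x)\,p^a$ for $x\in J$. Since $u(c)=1$, we obtain a representation $\rho:\Gamma\to G_V$ by setting
\begin{equation}\label{Model}
\rho(\gamma):=\gamma\,u(\gamma)\quad(\gamma\in\Gamma_0),\qquad \rho(\gamma):=T\gamma T^{-1}\quad(\gamma\in\Gamma_1).
\end{equation}

\begin{proposition}\label{PropModel}
The representation \eqref{Model} is maximal. Its limit curve satisfies $\phi(x)=xe$ for $x\in\Lambda_0$, and
\begin{equation}\label{ModelCurve}
\phi(hx)=\sum_a(hc^{n_a}x)\;u(h)p^a\qquad(h\in\Gamma_0,\ x\in\Lambda_1).
\end{equation}
\end{proposition}

We prove this in Appendix \ref{AppCurve}. If $u$ takes values in $\Aut(V)^0$, then $\rho$ takes values in $G_V^0$. If $V=\Sym(n,\R)$ and $u$ comes from a homomorphism to $\mathrm O(n)$, then $\rho$ lifts to $\Sp(2n,\R)$, because $\Gamma$ lifts to $\mathrm{SL}(2,\R)$.

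\section{From Bell functionals to lengths}\label{SecTransfer}

This section proves the transfer theorem. We first approximate a given Bell functional by a positive combination of masses of boxes, plus a constant. We bound this combination from below for all maximal representations and from above for the models. In the last step we pass from boxes to closed curves.

\subsection{Statement}
A \emph{system} in $V$ is a tuple $E=(E_1,\dots,E_m)$ of $m\ge2$ measurements with $k$ outcomes. A \emph{Bell functional} is an expression
\[
F(E)=f_0+\sum_{i<j}\sum_{a,b}f_{ij}^{ab}\;\tau(E_i^a\circ E_j^b)
\]
with real coefficients. If $V$ is Euclidean, then $F(E)$ is a convex combination of the values of $F$ on the components of $E$ in the simple factors of $V$. A \emph{length functional} is a finite sum $L(\rho)=q_0+\sum q_\nu\ell_\rho(\gamma_\nu)$ with rational coefficients.

\begin{theorem}[Transfer]\label{Transfer}
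Given a Bell functional $F$, elements $g_1,\dots,g_m\in\Gamma_0$ and $\varepsilon>0$, there is a length functional $L$ with the following properties.
\begin{itemize}
\item[(i)] For every $V$ and every maximal $\rho:\Gamma\to G_V$ there is a system $E$ in $V$ with $L(\rho)\ge F(E)-\varepsilon$.
\item[(ii)] For every model datum $(V,u,p)$ with $k$ outcomes, some representation $\rho$ of the form \eqref{Model} satisfies $L(\rho)\le F(u(g_1)p,\dots,u(g_m)p)+\varepsilon$.
\end{itemize}
If $\varepsilon$ and the coefficients of $F$ are rational, then $L$ can be computed from the data.
\end{theorem}

We have $\sum_{a,b}\tau(E_i^a\circ E_j^b)=1$ for all $i,j$. After adding a constant to $F$ and rescaling, we may therefore assume
\[
f_0=0,\qquad f_{ij}^{ab}\ge0,\qquad\sum f_{ij}^{ab}\le1.
\]
Put $\eta:=\varepsilon/7$.

\subsection{Cross ratios as correlations}
We choose $h_1,\dots,h_m\in\Gamma_0$, with $h_i\equiv g_i$ modulo the normal closure of $c$, such that the intervals $J_i:=h_iJ$ are disjoint, occur in increasing order, and satisfy
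\begin{equation}\label{Far}
|J_i|+|J_j|\le\eta\,d_{ij},\qquad d_{ij}:=\operatorname{dist}(J_i,J_j)\qquad(i<j).
\end{equation}
To find them, take conjugates $c_1,\dots,c_m$ of $c$ in $\Gamma_0$ with $c_1^+<\dots<c_m^+$, none of which fixes a point of any $g_jJ$. Then $h_i=c_i^ng_i$ works for large $n$. Note that $u(h_i)=u(g_i)$ for every model datum.

After an affine change of coordinate, the endpoints of the $J_i$ are $0=t_0<t_1<\dots<t_{2m-1}=1$. Put $w_\nu:=t_\nu-t_{\nu-1}$ and $w:=\min w_\nu$. We divide each $J_i$ into consecutive intervals $J_i^1,\dots,J_i^k$. The division points will be specified in Subsection \ref{SubsecUpper}, and the estimates before that hold for any choice. Define
\begin{align*}
R(\rho)&:=\sum_{i<j}\sum_{a,b}f_{ij}^{ab}\,\frac{d_{ij}^2}{|J_i||J_j|}\,\mu_\rho(J_i^a\times J_j^b),\\
\Pi(\rho)&:=\sum_\nu w_\nu\big(\langle0,1\rangle-\langle t_{\nu-1},t_\nu\rangle+\log w_\nu\big).
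\end{align*}
Omitting degenerate boxes, we have
\begin{equation}\label{PiBoxes}
\langle0,1\rangle-\langle t_{\nu-1},t_\nu\rangle=\mu_\rho([\infty,0]\times[t_\nu,1])+\mu_\rho([0,t_{\nu-1}]\times[t_\nu,\infty]).
\end{equation}

A system $E$ determines a $V$-valued function $X_E$ on the endpoints of the $J_i^a$: we require that $X_E(t_\nu)=t_\nu e$ and that the increment of $X_E$ over $J_i^a$ be $|J_i|E_i^a$. Let $R(X_E)$ be defined like $R(\rho)$, with $X_E$ in place of $\phi$.

\begin{lemma}\label{Exact}
For every system $E$ we have $|R(X_E)-F(E)|\le2\eta$.
\end{lemma}
\begin{proof}
Let $A$, $B$ and $D$ be the increments of $X_E$ over $J_i^a$, over $J_j^b$ and over the interval between them. By (J3) the mass of $J_i^a\times J_j^b$ is
\[
\lambda(D+A)+\lambda(D+B)-\lambda(D)-\lambda(D+A+B)=\int_0^1\!\!\int_0^1\tau\big(A\circ P(Z)^{-1}B\big)\,ds\,dt,
\]
where $Z=D+sA+tB$. By \eqref{Far} we have $d_{ij}e\le Z\le(1+\eta)d_{ij}e$. By (J2), $d_{ij}^2P(Z)^{-1}$ differs from the identity by at most $2\eta$ in the operator norm of the trace form. As $\|E_i^a\|_2,\|E_j^b\|_2\le1$, the mass multiplied by $d_{ij}^2/|J_i||J_j|$ is within $2\eta$ of $\tau(E_i^a\circ E_j^b)$.
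\end{proof}

\subsection{The lower bound}
A general limit curve does not take scalar values at the points $t_\nu$. The quantity $\Pi$ controls the deviation, uniformly in the rank.

\begin{lemma}\label{Lower}
For every maximal $\rho:\Gamma\to G_V$ we have $\Pi=\Pi(\rho)\ge0$, and there is a system $E$ in $V$ with
\[
R(\rho)\ge F(E)-2\eta-C\big(\Pi+\sqrt\Pi\big),\qquad C:=40w^{-4}.
\]
\end{lemma}
\begin{proof}
Conjugate $\rho$ so that $\phi$ maps $(0,1,\infty)$ to $(0,e,\infty)$. Write the increment of $\phi$ over $[t_{\nu-1},t_\nu]$ as $w_\nu y_\nu$. Then $\sum w_\nu y_\nu=e$, so $\|y_\nu\|\le1/w$ and
\[
\Pi=\sum_\nu w_\nu\,\tau(\chi(y_\nu)),\qquad\chi(t):=t-1-\log t\ge(\sqrt t-1)^2 .
\]
Hence $\Pi\ge0$, $\tau(\chi(y_\nu))\le\Pi/w$, and $s=y_\nu^{1/2}$ satisfies $\|s-e\|_2\le\sqrt{\Pi/w}$. Put $\kappa:=2\sqrt\Pi/w$. Since $\|s+e\|\le2/\sqrt w$, (J1) gives $\|y_\nu-e\|_2\le\kappa$. The identity
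\[
P(s)x-x=2(s+e)\circ((s-e)\circ x)-(y_\nu-e)\circ x
\]
now shows that
\begin{equation}\label{Close}
\|P(y_\nu^{1/2})x-x\|_2\le3\kappa\qquad(0\le x\le e).
\end{equation}

For $\nu=2i-1$, write the increment of $\phi$ over $J_i^a$ as $w_\nu P(y_\nu^{1/2})E_i^a$. By (J2) this defines a system $E$. Let $x\in J_i$ and $x'\in J_j$ be division points or endpoints, with $i<j$, and put
\[
Z:=\phi(x')-\phi(x),\qquad Z':=X_E(x')-X_E(x).
\]
There are elements $0\le x_\nu\le e$ with $Z'=\sum w_\nu x_\nu$ and $Z=\sum w_\nu P(y_\nu^{1/2})x_\nu$. So \eqref{Close} gives $\|Z-Z'\|_2\le3\kappa$. As $Z'\ge we$, concavity of $\lambda$ yields
\[
\lambda(Z)-\lambda(Z')\le\tau\big(Z'^{-1}\circ(Z-Z')\big)\le3\kappa/w .
\]

For the opposite inequality we must allow for small eigenvalues of $Z$. Take $\nu=2i$, and put $Y:=w_\nu y_\nu$ and $U:=w_\nu(e-y_\nu)_+$. Then $Z\ge Y$, $Z+U\ge we$ and $\|U\|_2\le\kappa$. Concavity gives
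\[
\lambda(Z')-\lambda(Z+U)\le4\kappa/w.
\]
By (J1) and (J3),
\begin{align*}
\lambda(Z+U)-\lambda(Z)&=\int_0^1\tau\big((Z+tU)^{-1}\circ U\big)dt\le\int_0^1\tau\big((Y+tU)^{-1}\circ U\big)dt\\
&=\tau\big((-\log y_\nu)_+\big)\le\Pi/w+\kappa,
\end{align*}
where the last step uses $(-\log t)_+\le\chi(t)+|t-1|$. Altogether
\[
|\lambda(Z)-\lambda(Z')|\le10w^{-2}\big(\Pi+\sqrt\Pi\big).
\]
Each mass in $R$ consists of four such terms, and $d_{ij}^2/|J_i||J_j|\le w^{-2}$. Thus $|R(\rho)-R(X_E)|\le C(\Pi+\sqrt\Pi)$, and Lemma \ref{Exact} finishes the proof.
\end{proof}

Put $H:=R+(C+C^2/4\eta)\,\Pi$. Since $C\sqrt\Pi\le\eta+C^2\Pi/4\eta$, the system $E$ of Lemma \ref{Lower} satisfies
\begin{equation}\label{HLower}
H(\rho)\ge F(E)-3\eta.
\end{equation}

\subsection{The upper bound}\label{SubsecUpper}
Let $z\in\Lambda_1$ be a fixed point of a non-peripheral element of $\Gamma_1$. Choose $n\ge1$ so large that $|h_ic^{\pm n}z-h_ic^\pm|\le\eta|J_i|$ for all $i$. Put
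\[
z_0:=c^-,\qquad z_b:=c^{(2b+1)n}z\quad(0<b<k),\qquad z_k:=c^+,
\]
and define $J_i^a:=h_i[z_{a-1},z_a]$ and $n_a:=-2an$.

Let $\rho$ be the representation \eqref{Model} associated with these integers and a model datum $(V,u,p)$, and let $p_i:=u(g_i)p$. The points $t_\nu$ and $\infty$ lie in $\Lambda_0$. By Proposition \ref{PropModel} we thus have $\Pi(\rho)=0$, and $\phi$ restricts to $X_E$ for some system $E$.

The point $h_ic^{n_a}z_b$ is within $\eta|J_i|$ of the right endpoint of $J_i$ if $a\le b$, and of the left endpoint if $a>b$. Hence \eqref{ModelCurve} gives
\[
\Big\|\sum_{a\le b}E_i^a-\sum_{a\le b}p_i^a\Big\|\le\eta\qquad(0\le b\le k).
\]
It follows that $\|E_i^a-p_i^a\|\le2\eta$ and $|F(E)-F(p_1,\dots,p_m)|\le4\eta$. By Lemma \ref{Exact},
\begin{equation}\label{HUpper}
H(\rho)\le F(p_1,\dots,p_m)+6\eta .
\end{equation}

\subsection{Proof of the transfer theorem}
By \eqref{PiBoxes} we can write
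\[
H(\rho)=r_0+\sum_Qr_Q\,\mu_\rho(Q)\qquad\text{with all }r_Q>0.
\]
The corners of these finitely many boxes lie in $\Lambda:=\Lambda_0\cup h_1\Lambda_1\cup\dots\cup h_m\Lambda_1$, and $\Lambda$ accumulates at each of them from both sides. For $\infty$ and the $h_iz_b$ with $0<b<k$ this holds because they are fixed by non-peripheral elements. An endpoint of $J_i$ is approached by $\Lambda_0$ from outside and by $h_i\Lambda_1$ from inside.

Consider the models of Subsection \ref{SubsecUpper}. On $\Lambda\cap\R$ the limit curve agrees with the curve $\psi:\R\to V$ which equals $\sum_a(h_ic^{n_a}h_i^{-1}x)p_i^a$ on $J_i$ and $xe$ elsewhere. There is a constant $K\ge1$, independent of the model datum, with
\[
K^{-1}(y-x)e\le\psi(y)-\psi(x)\le K(y-x)e\qquad(x<y).
\]
Thus $\lambda(\psi(y)-\psi(x))$ is within $\log K$ of $\log|y-x|$, and its partial derivatives are bounded by $K^2/|y-x|$. For $|y|\le2$ and $|x|\ge4$ it is within $4/|x|$ of $\log|x|$. Consequently $\mu_\rho(Q)$ is bounded, and $\mu_\rho(Q'')\to\mu_\rho(Q)$ as the corners of $Q''$ tend to those of $Q$ within $\Lambda$. Both statements are uniform over all model data, with explicit bounds.

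For each $Q$ choose such a box $Q''$, close to $Q$ and containing $Q$ in its interior. By Lemma \ref{Periodic} there is a periodic box $Q'$ with $Q\subset Q'\subset Q''$. Choose rationals $r_0'\ge r_0$ and $r_Q'\ge r_Q$, and put
\[
L(\rho):=r_0'+\sum_Qr_Q'\,\mu_\rho(Q').
\]
This is a length functional by Lemma \ref{Periodic}. Since mass is positive and monotone, $L\ge H$ on all maximal representations. If the approximations are close enough, then $L\le H+\eta$ on all models. Now \eqref{HLower} and \eqref{HUpper} give (i) and (ii).

Finally, all points of $S^1$ used above are algebraic or $\infty$, and all constants are explicit. Each choice of group elements can be made by enumerating $\Gamma$ until finitely many inequalities between real algebraic numbers hold. So the construction is effective for rational data. This proves Theorem \ref{Transfer}.\qed

\section{Comparison of target groups}\label{SecTargets}

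We first apply the transfer theorem to the original inequality of Bell \cite{Bell}. We then construct Bell functionals whose zeros produce Jordan homomorphisms, in the spirit of self-testing in quantum information theory.

\subsection{Bell's inequality}
For three measurements $(E_i^+,E_i^-)$, $i=0,1,2$, put $S_i:=E_i^+-E_i^-$ and
\begin{align*}
F_{\rm Bell}&:=\tfrac32+\tau(S_0\circ S_1)+\tau(S_0\circ S_2)+\tau(S_1\circ S_2)\\
&\phantom{:}=\tfrac12\|S_0+S_1+S_2\|_2^2+\tfrac12\sum_i\big(1-\tau(S_i^2)\big)\ \ge\ 0 .
\end{align*}

\begin{lemma}\label{Odd}
If $V$ is Euclidean of odd rank $r$, then $F_{\rm Bell}\ge1/(2r^2)$ on $V$. In $\Sym(2,\R)$ it vanishes at $S_i=\sigma_0^iS$, where $S=\operatorname{diag}(1,-1)$ and $\sigma_0$ is conjugation by the rotation through $\pi/3$.
\end{lemma}
\begin{proof}
The functional is affine in each $S_i$, so its minimum is attained with all $S_i^2=e$. Each $S_i$ then has odd trace, hence so does their sum. This gives $\|S_0+S_1+S_2\|_2\ge1/r$. In the second statement the three reflections have sum zero.
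\end{proof}

For a hyperbolic structure on a cover of $\Sigma$ of degree $d$, the \emph{averaged length} of a closed curve is $1/d$ times the total geodesic length of its preimage. This is $\ell_\rho$ for the induced representation $\rho:\Gamma\to G_{\R^d}$.

\begin{proposition}\label{PropBell}
There is a length functional which is positive on the averaged lengths of every hyperbolic structure on every finite cover of $\Sigma$, and negative at some maximal representation $\Gamma\to\Sp(4,\R)$.
\end{proposition}
\begin{proof}
Fix a homomorphism $\Gamma\to\Z$ which is trivial on $\Gamma_1$ and sends some $g\in\Gamma_0$ to $1$. Apply Theorem \ref{Transfer} to $F_{\rm Bell}-\frac14$, the elements $1,g,g^2$ and $\varepsilon=\frac18$. By Lemma \ref{Odd} we have $F_{\rm Bell}\ge\frac12$ on $\R$, hence on $\R^d$. It vanishes for the model datum with $V=\Sym(2,\R)$, $p^\pm=\frac12(e\pm S)$, and $u$ factoring through $\Z$ with $u(g)=\sigma_0$.
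\end{proof}

\subsection{The converse of functoriality}\label{SubsecTargets}

\begin{lemma}\label{SelfTest}
Let $p_1,\dots,p_m$ be projective measurements whose entries span a Euclidean Jordan algebra $V'$, with each measurement listed at least twice. There is a Bell functional $F$, non-negative on all systems, with $F(p_1,\dots,p_m)=0$ and the following property. If $F(E)=0$ for a system $E$ in an algebra $W$ of either kind, then all $E_i$ are projective, and $p_i^a\mapsto E_i^a$ extends to a linear map $V'\to W$.
\end{lemma}
\begin{proof}
For a linear relation $\sum v_i^ap_i^a=0$ put
\begin{align*}
F_v(E)&:=\sum_{i\ne j}\sum_{a,b}v_i^av_j^b\,\tau(E_i^a\circ E_j^b)+\sum_{i,a}(v_i^a)^2\tau(E_i^a)\\
&\phantom{:}=\Big\|\sum v_i^aE_i^a\Big\|_2^2+\sum_i\sum_{a<b}(v_i^a-v_i^b)^2\,\tau(E_i^a\circ E_i^b).
\end{align*}
This is a Bell functional, because $\tau(E_i^a)=\sum_b\tau(E_i^a\circ E_j^b)$ for any $j\neq i$. Let $F$ be the sum of the $F_v$ over a finite spanning set of relations which includes all the relations $p_i^a-p_j^a=0$ between repeated measurements. If $F(E)=0$, then the $E_i^a$ satisfy every linear relation of the $p_i^a$, and $\tau(E_i^a\circ E_i^b)=0$ for $a\ne b$. By (J1), $E_i^a\circ E_i^b=0$ for $a\ne b$, and hence $E_i^a=E_i^a\circ e=(E_i^a)^2$.
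\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTargets}]
Let $V$ and $W$ be the simple Euclidean Jordan algebras of $\Dca$ and $\Dca'$. By \cite[Section 2]{HS}, an embedding as in (a) exists if and only if there is a unital homomorphism $V\to W$, and such an embedding is equivariant for a finite cover of $\Aut(\Dca)^0$.

Suppose that it exists, and let $\rho:\Gamma\to\Aut(\Dca^d)$ be maximal. On a subgroup $\Gamma'$ of finite index, $\rho$ takes values in the identity component and lifts to the finite cover. Indeed, the obstruction is a torsion class in degree two, which vanishes on a suitable cover of the surface. We obtain a maximal representation $\Gamma'\to\Aut(\Dca'^d)$, whose cross ratio is $b_\rho$ by functoriality \cite[Theorem 1.1]{HS}. Induce it to $\Gamma$. By the product formula, the new cross ratio is the geometric mean of finitely many $\Gamma$-translates of $b_\rho$, hence equals $b_\rho$. Thus $\Cca(\Dca)\subset\Cca(\Dca')$.

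For the converse, call a family of Jordan frames of $V$ \emph{rich} if no non-zero quadratic form vanishes on the span of every frame in it. By the spectral theorem the family of all frames is rich. Every rich family contains a finite rich family, and spans $V$. If a linear map $\psi$ from $V$ to a Jordan algebra sends each frame of a rich family to orthogonal idempotents, then it is a homomorphism, since $\psi(x^2)-\psi(x)^2$ is quadratic in $x$.

Choose a rich family $(q_x)_{x\in\Z/l}$ and put $V':=V^{\Z/l}$. Let $p^{x,a}$ be the idempotent $q_x^a$ placed in the factor $x$. Let $u$ factor through $\Z$ and send $g\in\Gamma_0$ to the cyclic shift $\sigma$ of the factors. Apply Lemma \ref{SelfTest} to the measurements $\sigma^ip$, $0\le i<l$, each listed twice, to obtain $F$. A zero of $F$ in an algebra $W'$ gives a linear map $\psi:V'\to W'$. Its restriction to each factor is a homomorphism, because each factor meets the measurements $\sigma^ip$ in all the frames $q_x$. The units of the factors are sent to orthogonal idempotents with sum $e$. Therefore $x\mapsto\psi(x,\dots,x)$ is a unital homomorphism $V\to W'$.

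If there is no unital homomorphism $V\to W$, then by compactness $F\ge\delta>0$ on $W$, and hence on all powers of $W$. Theorem \ref{Transfer} with $\varepsilon=\delta/3$ gives a length functional which is at least $2\delta/3$ on $\Cca(\Dca')$ and at most $\delta/3$ at a point of $\Cca(\Dca)$. This proves (a).

For (b) let $V=\Herm(3,\mathbb O)$. Every other simple Euclidean Jordan algebra embeds unitally in some $\Herm(n,\C)$, and such an embedding preserves normalized traces. So it suffices to bound $F$ from below on $\Herm(n,\C)$ by a positive constant independent of $n$. If there were no such bound, $F$ would have a zero in a tracial ultraproduct $M$ of matrix algebras. This would embed the simple algebra $V$ in $M_{sa}$, contradicting Albert's theorem that $V$ is not a Jordan subalgebra of any associative algebra \cite{Alb}.

In genus at least three we can take $V'=V$ instead. The compact connected group $\Aut(V)^0$ has a dense subgroup with two generators, so there is a homomorphism $u:\Gamma\to\Aut(V)^0$ with dense image which is trivial on $\Gamma_1$. Since $\Aut(V)^0$ is transitive on Jordan frames \cite[Chapter IV.2]{FK}, the $u(\Gamma_0)$-orbit of a frame $p$ is rich. Apply Lemma \ref{SelfTest} to a finite rich subfamily, and conclude as before.
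\end{proof}

\section{Undecidability and infinite rank}\label{SecGames}

We recall the required results on nonlocal games. The measurements in a model form an orbit under $u$, so we then put a game into a form with cyclic symmetry. Theorems \ref{ThmMain} and \ref{ThmFactor} follow at once.

\subsection{Nonlocal games}
A \emph{game} consists of a set of questions $\Z/q$, a set of answers $\{1,\dots,t\}$, a rational probability distribution $\pi$ on pairs of questions, and a set $\Fca$ of losing tuples $(x,y,a,b)$ with $\pi(x,y)>0$. A \emph{strategy} consists of a unit vector $v$ in a finite-dimensional Hilbert space $\mathcal H\otimes\mathcal H'$ and measurements $A_x$ on $\mathcal H$ and $B_y$ on $\mathcal H'$. It answers $(x,y)$ by $(a,b)$ with probability $\langle(A_x^a\otimes B_y^b)v,v\rangle$. The supremum of the winning probabilities is denoted $\operatorname{val}^*$. By Naimark dilation it does not matter whether the measurements are required to be projective.

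For projective measurements $(p_x)_{x\in\Z/q}$ in a tracial von Neumann algebra $(M,\tau)$, we call $\sum_\Fca\tau(p_x^ap_y^b)$ the \emph{defect}.

\begin{theorem}[Ji--Natarajan--Vidick--Wright--Yuen]\label{MIP}
There is an algorithm which assigns a game to every Turing machine $\mathsf T$, with the following properties. If $\mathsf T$ halts, there are families of arbitrarily small defect in matrix algebras. If $\mathsf T$ does not halt, then $\operatorname{val}^*\le\frac12$.
\end{theorem}

This is the main theorem of \cite{JNVWY} in the synchronous form recorded in \cite[Section 3]{GH}, together with the description of synchronous strategies by traces \cite{PSSTW,KPS}. The following consequence is also known; we recall the argument.

\begin{lemma}\label{Tracial}
For some non-halting $\mathsf T$ the game has a family of defect zero in a $\mathrm{II}_1$ factor.
\end{lemma}
\begin{proof}
Modify the game by giving positive probability to every pair $(x,x)$ and declaring unequal answers to it losing. The commuting operator value of the new game equals $1$ if and only if a family of defect zero exists in some tracial von Neumann algebra \cite[Theorem 5.5]{PSSTW}. This is the case if $\mathsf T$ halts. The condition that the value be less than $1$ is recursively enumerable \cite{NPA}, so it cannot hold for all non-halting $\mathsf T$. Finally, every tracial von Neumann algebra has a trace preserving embedding into a $\mathrm{II}_1$ factor.
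\end{proof}

\subsection{A cyclic form of a game}
Given a game, we consider systems of $2q+4$ measurements with outcomes in $\Z/q\times\{1,\dots,t\}\times\{\pm\}$. The first $2q+1$ are called $D$, $A_i$ and $B_i$, where $i\in\Z/q$. An omitted component of an outcome is summed over. Put
\begin{align*}
F:={}&\sum_{i,s}\ \sum_{x\ne s+i}\big(\tau(D^s\circ A_i^x)+\tau(D^s\circ B_i^x)\big)\\
&+\sum_s\ \sum_{(x,y,a,b)\in\Fca}\tau\big(A_{x-s}^{x,a}\circ B_{y-s}^{y,b}\big)+F_{\rm Bell},
\end{align*}
where $F_{\rm Bell}$ is evaluated on the signs of the last three measurements. All summands are non-negative. Let $\delta:=1/(18q^2t^2)$.

\begin{lemma}\label{Sound}
If $\operatorname{val}^*\le\frac12$, then $F\ge\delta$ on every Euclidean Jordan algebra.
\end{lemma}
\begin{proof}
It suffices to treat simple algebras. On $\Herm(3,\mathbb O)$ we have $F\ge\frac1{18}$ by Lemma \ref{Odd}. As before, the other cases reduce to $\Herm(n,\C)$.

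Suppose that $F<\delta$ for a system in $\Herm(n,\C)$. Choose $s$ with $\tau(D^s)\ge1/q$, and put $v:=D^s$, so that $\|v\|_2\ge1/q$. We define a strategy on the Hilbert space $M_n(\C)\cong\C^n\otimes\C^n$ with state $v/\|v\|_2$. On question $x$ the first player measures $A_{x-s}$, acting by left multiplication, and answers with the second component of the outcome. On question $y$ the second player does the same with $B_{y-s}$, acting by right multiplication.

Fix $(x,y)$. The probability that the first component of the first player's outcome differs from $x$ is
\[
\|v\|_2^{-2}\,\tau\big(v^2(1-A_{x-s}^x)\big)\le q^2\,\tau\big(v(1-A_{x-s}^x)\big)\le q^2\delta,
\]
and likewise for the second player. For $(x,y,a,b)\in\Fca$ put $A:=A_{x-s}^{x,a}$ and $B:=B_{y-s}^{y,b}$. Then $\tau(AB)\le\delta$ and
\[
\tau\big(A(1-v)^2\big)\le\sum_{s'\ne s}\tau(A_{x-s}^xD^{s'})\le\delta.
\]
Hence
\[
\|A^{1/2}vB^{1/2}\|_2\le\|A^{1/2}B^{1/2}\|_2+\|A^{1/2}(1-v)\|_2\le2\sqrt\delta .
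\]
So the outcomes $(x,a)$ and $(y,b)$ occur together with probability at most $4q^2\delta$. The players lose with probability at most $(2+4t^2)q^2\delta\le\frac13$, a contradiction.
\end{proof}

\begin{lemma}\label{Complete}
Let $(p_x)$ be a family of defect $\delta'$ in $M$, and $V:=(M\otimes M_q(\C)\otimes M_2(\C))_{sa}$. There are a projective measurement $p$ in $V$ and a conjugation $\sigma$ by a unitary such that $F=\delta'$ at the system
\[
D=p,\qquad A_i=B_i=\sigma^ip\quad(0\le i<q),\qquad p,\ \sigma p,\ \sigma^2p .
\]
\end{lemma}
\begin{proof}
With $S$ and $\sigma_0$ as in Lemma \ref{Odd}, put $p^{x,a,\pm}:=p_x^a\otimes e_{xx}\otimes\frac12(1\pm S)$. Let $\sigma$ act trivially on the first factor, by the shift $e_{xy}\mapsto e_{x-1,y-1}$ on the second, and by $\sigma_0$ on the third. Then $D^s=1\otimes e_{ss}\otimes1$ and $A_i^x=B_i^x=D^{x-i}$, so the first sum in $F$ vanishes. Next, $A_{x-s}^{x,a}=p_x^a\otimes e_{ss}\otimes1$, and similarly for $B$, so each $s$ contributes $\delta'/q$ to the second sum. The last term vanishes by Lemma \ref{Odd}.
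\end{proof}

\subsection{Proofs of Theorems \ref{ThmMain} and \ref{ThmFactor}}\label{SubsecProofs}
Given $\mathsf T$, compute its game, the functional $F$ and the number $\delta$. Let $g\in\Gamma_0$ be as in the proof of Proposition \ref{PropBell}. Apply Theorem \ref{Transfer} with $\varepsilon=\delta/4$, taking as $g_1,\dots,g_m$ the powers of $g$ with the same exponents as the powers of $\sigma$ in Lemma \ref{Complete}. This computes a length functional $L$. In the model data below, $u$ factors through $\Z$ and $u(g)=\sigma$.

If $\mathsf T$ does not halt, then Lemma \ref{Sound} gives
\begin{equation}\label{Final}
L(\rho)\ge3\delta/4
\end{equation}
for every maximal representation with Euclidean $V$.

If $\mathsf T$ halts, take a family of defect less than $\delta/4$ in a matrix algebra and apply Lemma \ref{Complete}. Regarding complex matrices as real matrices of twice the size, we obtain a model datum in some $\Sym(n,\R)$ for which $\sigma$ is conjugation by an orthogonal matrix. It yields a maximal $\rho:\Gamma\to\Sp(2n,\R)$ with $L(\rho)<\delta/2$.

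Multiply $L-3\delta/4$ by an integer larger than $4/\delta$ which clears all denominators, and collect the positive and negative terms. The result has the form $\ell_\rho(\alpha)-\ell_\rho(\beta)-N$. This proves Theorem \ref{ThmMain}.

Now take $\mathsf T$ and the factor $M$ from Lemma \ref{Tracial}. Then \eqref{Final} holds on every $\Cca(\Dca)$. On the other hand, Lemma \ref{Complete} and Theorem \ref{Transfer} give a maximal representation over the $\mathrm{II}_1$ factor $M\otimes M_{2q}(\C)$ with $L(\rho)\le\delta/4$. Since $L$ depends continuously on finitely many values of the cross ratio, Theorem \ref{ThmFactor} follows.\qed

\appendix

\section{Limit curves of the model representations}\label{AppCurve}

We prove Proposition \ref{PropModel} by a direct construction, which works in both the Euclidean and the operator case. It rests on the following contraction estimate.

\begin{lemma}\label{Contract}
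Let $g\in G_V$ map $0$ and $\infty$ to points $x<y$ of $V$. Then $t\mapsto g(te)$ is a continuous, strictly increasing map $[0,\infty]\to V$, and
\[
g(t'e)-g(te)\le(1-t/t')(y-x)\qquad(0<t<t'<\infty).
\]
\end{lemma}
\begin{proof}
Put $f(t):=t/(1+t)$. The element $z\mapsto x+P((y-x)^{1/2})f(z)$ of $G_V$ also maps $(0,\infty)$ to $(x,y)$. It therefore differs from $g$ by a linear map preserving $\Omega$. So there is $z\in\Omega$ with $g(te)=x+P((y-x)^{1/2})f(tz)$. The claims follow by functional calculus, since $f(t's)\le(t'/t)f(ts)$ and $f\le1$ imply $f(t's)-f(ts)\le1-t/t'$ for all $s>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropModel}]
The lifts of the separating geodesic cut the hyperbolic plane into regions, which are the vertices of a tree. Let $\Delta_0$ and $\Delta_1$ be the regions with ideal boundaries $\partial\Delta_0=\Lambda_0$ and $\partial\Delta_1=\Lambda_1$. For each region $\Delta$ define $\phi_\Delta:S^1\to\check S$ by
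\[
\phi_{\gamma\Delta_0}(x):=\rho(\gamma)\gamma^{-1}(xe),\qquad\phi_{\gamma\Delta_1}(x):=\rho(\gamma)T\gamma^{-1}(xe).
\]
These maps are well defined by \eqref{Model}, because $\Aut(V)$ fixes the points $xe$. They satisfy $\phi_{\gamma\Delta}(\gamma x)=\rho(\gamma)\phi_\Delta(x)$. Since $T$ fixes $c^\pm e$, the maps of two adjacent regions agree at the endpoints of their common side.

For $\Delta\ne\Delta_0$, the side of $\Delta$ facing $\Delta_0$ cuts off a compact interval $I_\Delta\subset\R$ containing $\partial\Delta$. By Lemma \ref{Contract} and induction on the distance from $\Delta_0$ in the tree, $\phi_\Delta$ restricts to a continuous, strictly increasing map $I_\Delta\to V$. Let $W_\Delta$ be its total increment. At distance one we have $W_\Delta=|I_\Delta|e$. Distinct lifts of the geodesic are a definite distance apart. So Lemma \ref{Contract} provides a constant $\theta<1$ with $W_\Delta\le\theta W_{\Delta'}$ whenever $\Delta'\ne\Delta_0$ is the parent of $\Delta$.

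Define $\phi_n:\R\to V$ recursively. Start with $\phi_0(x)=xe$. To obtain $\phi_n$, replace $\phi_{n-1}$ by $\phi_\Delta$ on each of the disjoint intervals $I_\Delta$ with $\Delta$ at distance $n$. The values at their endpoints do not change. Hence $\phi_n$ is increasing, and $\|\phi_n-\phi_{n-1}\|\le\|W_\Delta\|$ on $I_\Delta$.

Fix a compact interval $I$ with endpoints in $\Lambda_0$. If $\phi_{n-1}$ is continuous, then by uniform continuity only finitely many of these increments $W_\Delta$ with $I_\Delta\subset I$ exceed a given positive size. So $\phi_n$ is continuous too. Moreover $\|\phi_n-\phi_{n-1}\|\le\theta^{n-1}|I|$ on $I$. Thus the $\phi_n$ converge locally uniformly to a continuous increasing map $\phi$, which agrees with $\phi_\Delta$ on $\partial\Delta$ for every $\Delta$.

The sets $\partial\Delta$ are perfect and their union is dense, so every open interval contains two points of one of them. Hence $\phi$ is strictly increasing. It extends continuously by $\phi(\infty)=\infty$, because $\phi(x)=xe$ on $\Lambda_0$ and $\Lambda_0$ accumulates at $\infty$ from both sides. The extension sends positive triples to maximal triples. It is equivariant on the union of the $\partial\Delta$, hence everywhere. Finally, for $h\in\Gamma_0$ and $x\in\Lambda_1$ we have $\phi(hx)=h\,u(h)T(xe)$, which is \eqref{ModelCurve}.
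\end{proof}

\section{List of notations}
\noindent
\begin{tabular}{lll}
$b_\rho$, $\ell_\rho$ & cross ratio and lengths of $\rho$ & Section 1\\
$\Cca(\Dca)$ & closed convex set of length functions & Section 1\\
$\tau$, $\lambda$, $P$ & normalized trace, $\tau(\log|\cdot|)$, quadratic representation & Section \ref{SecPrelim}\\
$\phi$, $\mu_\rho$ & limit curve, mass of a box & Section \ref{SecPrelim}\\
$\Gamma_i$, $\Lambda_i$, $c$, $J$ & splitting of $\Gamma$ along a separating curve & Section \ref{SecModels}\\
$(V,u,p)$ & model datum & Section \ref{SecModels}\\
$F$, $L$ & Bell functional, length functional & Section \ref{SecTransfer}
\end{tabular}

\end{document}
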